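\documentclass[12pt,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\newcommand{\charf}{\operatorname{char}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Fp}{\mathbb F_p}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Representations modulo $p$ near the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime number, $G$ a reductive group over a local field of residue characteristic $p$, and $\pi$ an admissible representation of $G$ of finite length. Henniart and Vign\'eras asked whether the dimension of the fixed points of $\pi$ under the $j$-th congruence subgroup of a Moy-Prasad group is a polynomial in $p^j$ for large $j$. They proved it for $GL_n(D)$ when the characteristic of the coefficient field is not $p$. We show that in characteristic $p$ the answer is no. For each $n\geq 3$ we construct a finite length representation of $GL_n(\Qp)$, of length two if $p\geq5$, for which that dimension is
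$$a_n\,p^{(3n-7)j}\Big(2-\frac{p+1}{2(p-1)\,j}+O\Big(\frac{\log j}{j^2}\Big)\Big),\qquad a_n>0.$$
Its generating series is transcendental. The term in $1/j$ comes from the rank modulo $p$ of the incidence matrix of points and lines over $\mathbb Z/p^j$. By contrast the answer is yes, with an explicit polynomial, for all irreducible subquotients of the modulo $p$ principal series of any tamely ramified $G$. Thus in characteristic $p$ polynomial growth is not preserved by extensions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p$ be a prime number and $F$ a non-archimedean local field whose residue field has characteristic $p$ and $q$ elements. Write $G$ for the group of $F$-points of a connected reductive $F$-group, and let $\pi$ be an admissible smooth representation of $G$, of finite length, over a field $R$. Fix a point $x$ of the Bruhat-Tits building and a real number $r>0$. The paper \cite{HV24} of G.~Henniart and M.-F.~Vign\'eras starts from the following problem (loc.cit. Question 1.1).

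\begin{question}\label{Q}
For large integers $j$, is $\dim_R\pi^{G_{x,r+j}}$ the value at $p^j$ of a polynomial with integer coefficients?
\end{question}

When $\charf_R\neq p$ this is a matter of germ expansions. For $G=GL_n(D)$, with $D$ a central division $F$-algebra, Henniart and Vign\'eras find integers $c_\pi(\lambda)$, indexed by the partitions of $n$, such that
\begin{equation}\label{germ}
\dim_R\pi^K=\sum_\lambda c_\pi(\lambda)\,|P_\lambda\backslash G/K|
\end{equation}
for all small open compact subgroups $K$. This answers the question positively. For other groups one has the expansion of Harish-Chandra and its modular version by C.-C.~Tsai \cite{Tsai}. As $SL_2(F)$ shows, one must then allow rational coefficients and a dependence on the parity of $j$ \cite{HV25}.

When $\charf_R=p$, taking fixed points is not exact and there are no characters to expand. If $\charf_F=0$ the dimension lies between two positive multiples of $p^{\delta j}$, where $\delta$ is the Gelfand-Kirillov dimension of $\pi$ \cite[Proposition 2.18]{EP}. The integer $\delta$ has been the subject of much recent work \cite{BHHMS}, \cite{Sor}, \cite{Zhao}. The dimensions themselves were computed by S.~Morra for the supersingular representations of $GL_2(\Qp)$, $p$ odd \cite{Morra}, and in \cite[\S12.5]{HV24} for the irreducible non-supersingular representations of $GL_2(D)$. In these cases the answer to Question \ref{Q} is positive.

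Our main result is that in general it is negative, and that no weakening of the kind just mentioned can repair it.

\begin{theorem}\label{main}
Assume $\charf_R=p$. Let $n\geq3$, $G=GL_n(\Qp)$ and $K_j=1+p^jM_n(\Zp)$. There is an admissible $R$-representation $\pi$ of $G$ of finite length, of length $2$ if $p\geq5$, such that
\begin{equation}\label{asym}
\dim_R\pi^{K_j}=a_n\,p^{(3n-7)j}\Big(2-\frac{p+1}{2(p-1)\,j}+O\Big(\frac{\log j}{j^2}\Big)\Big)
\end{equation}
when $j$ goes to infinity. Here $a_n$ is a positive rational number, and $a_3=1+p^{-1}+p^{-2}$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\pi$ be as in Theorem \ref{main}.

1) No polynomial $P\in\mathbb C[X]$ satisfies $\dim_R\pi^{K_j}=P(p^j)$ for infinitely many $j$. In particular $\pi$ satisfies no formula such as \eqref{germ}.

2) The series $\sum_j(\dim_R\pi^{K_j})\,z^j$ is transcendental over $\mathbb C(z)$.
\end{corollary}

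Theorem \ref{main} also bears on Iwasawa theory. For a finitely generated module of dimension $\delta$ over $\Fp[[\Zp^d]]$, the coinvariants under $p^j\Zp^d$ have dimension $cp^{\delta j}+O(p^{(\delta-1)j})$, by a theorem of P.~Monsky \cite{Monsky}. The dual of $\pi$ shows that for a non-commutative group there is no power saving at all. The lower terms of Monsky's functions can be irregular \cite{HM}, but that has no bearing on Question \ref{Q}, since an admissible representation of finite length of a torus is finite dimensional.

\bigskip {\bf Principal series.} The failure is caused by an extension, and not by the irreducible constituents. Let $B=ZU$ be a minimal parabolic subgroup of $G$, let $\Delta$ be the set of simple roots, and let $P_L\supset B$ be the parabolic subgroup attached to $L\subset\Delta$. Take $R$ algebraically closed of characteristic $p$ and $\sigma$ an irreducible admissible $R$-representation of $Z$. There is a largest parabolic subgroup $P_I$ to which $\sigma$ extends from $B$. The irreducible subquotients of $\Ind_B^G\sigma$ are representations $\pi(\sigma,J)$ indexed by the subsets $J$ of $I$ (\cite{AHHV}, see \S\ref{classif}).

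\begin{theorem}\label{pos}
Assume that $G$ splits over a tamely ramified extension of $F$. For all $x$, all $r>0$ and all integers $j\geq0$,
$$\dim_R\pi(\sigma,J)^{G_{x,r+j}}=\dim_R\sigma\sum_{J\subset L\subset I}(-1)^{|L\setminus J|}\,|P_L\backslash G/G_{x,r}|\ q^{\,j\dim G/P_L}.$$
\end{theorem}

So \eqref{germ} does hold in characteristic $p$, on Moy-Prasad subgroups, for these representations of $GL_n(D)$. They include the constituents of the representation in Theorem \ref{main}. Theorem \ref{pos} extends the rank one result of \cite{HV24} to any rank. For the pro-$p$ Iwahori subgroup, the fixed points in generalized Steinberg representations were determined by E.~Grosse-Kl\"onne \cite{GK} and T.~Ly \cite{Ly}.

\bigskip Let us describe the proofs. Over $\mathbb R$, integration along lines (the Radon transform) sends functions of degree $-2$ on a $3$-dimensional space to functions of degree $-1$ on its dual. Modulo $p$ there is no Haar measure on $\mathbb P^1(\Qp)$, but integration survives as an extension of representations of $GL_2(\Qp)$. Such an extension is familiar from the work of P.~Colmez, M.~Emerton and V.~Pa\v sk\=unas \cite{Colmez}, \cite{Emerton}, \cite{Pask}. In \S\ref{s:GL2} we construct it directly from the Volkenborn integral, because we need its cocycle on every congruence subgroup. In \S\ref{s:GL3} we induce it to $GL_3(\Qp)$, as is done for principal series in \cite{BH}, \cite{Hauseux}, and pull back. The result is an extension of a space of functions on points by a space of functions on lines. The obstruction to lifting a $K_j$-fixed vector is a weighted Radon transform on $\mathbb P^2(\mathbb Z/p^j)$.

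The rank modulo $p$ of such incidence matrices was brought into the Kakeya problem by M.~Dhar and Z.~Dvir \cite{DD}, and I.~\L aba and C.~Trainor gave upper bounds for it \cite{LT}. In \S\ref{s:lines} we find its asymptotic value in the plane. For the lines in one residue class of directions we triangularize a Vandermonde matrix, a device taken from B.~Arsovski's proof of the $p$-adic Kakeya conjecture \cite{Ars}. We then show that distinct classes are almost independent. Theorem \ref{main} follows in \S\ref{s:inv}.

Theorem \ref{pos} is proved in \S\ref{s:St}. We filter the group algebra of a pro-$p$ Iwahori subgroup in the manner of Jennings and Quillen \cite{Quillen}. The standard resolution of a Steinberg representation then breaks into pieces of the Coxeter complex, whose cohomology is given by the usual shelling \cite{Bj}.

\bigskip Our counter-example is reducible, and it uses $F=\Qp$. We do not settle Question \ref{Q} for irreducible supersingular representations, nor for finite length representations when $F\neq\Qp$.

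\section{Notations}

From now on $R$ is a field of characteristic $p$, and all $R$-representations are smooth. In \S\S\ref{s:GL2}--\ref{s:inv} we work over $\Fp$, as scalar extension does not change the dimension of fixed points.

For a parabolic subgroup $P$ of $G$ and a representation $\tau$ of $P$, the group $G$ acts by right translation on the space $\Ind_P^G\tau$ of smooth functions $\phi:G\to\tau$ with $\phi(hg)=h\phi(g)$ for $h\in P$. The functor $\Ind_P^G$ is exact. For an open compact subgroup $K$ of $G$, evaluation at representatives of the double cosets gives
\begin{equation}\label{mackey}
(\Ind_P^G\tau)^K\simeq\bigoplus_{g\in P\backslash G/K}\tau^{P\cap gKg^{-1}}.
\end{equation}

For any $n$ we write $K_j$ for the subgroup $1+p^jM_n(\Zp)$ of $GL_n(\Qp)$. It is the Moy-Prasad group $G_{x,j}$ at the standard vertex. For $K=K_j$, the representatives in \eqref{mackey} can be taken in $GL_n(\Zp)$, so that they normalize $K_j$. The group $GL_n(\Qp)$ acts on the right on the space $V_n=\Qp^n$ of row vectors.

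For $c\in\Qp^*$ we put
$$\langle c\rangle=p^{-\val(c)}\in\Qp^*,\qquad \varepsilon(c)=c\,\langle c\rangle\in\Zp^*,\qquad \omega(c)=\varepsilon(c)\bmod p\in\Fp^*.$$
The symbol $|c|$ is kept for the real absolute value.

\section{An extension for $GL_2(\Qp)$}\label{s:GL2}

\subsection{} The Volkenborn integral of a locally analytic function $h:\Zp\to\Qp$ is
$$\int h(x)\,dx=\lim_{m\to\infty}p^{-m}\sum_{a=0}^{p^m-1}h(a).$$
The limit exists \cite[\S55]{Schikhof}, and the definition gives
\begin{equation}\label{subdiv}
\int h(x)\,dx=p^{-1}\sum_{a=0}^{p-1}\int h(a+px)\,dx.
\end{equation}
If $h=\sum c_ix^i$ with $c_i\to0$, then $\int h(x)\,dx=\sum c_iB_i$, where the $B_i\in p^{-1}\Zp$ are the Bernoulli numbers (loc.cit.).

\begin{lemma}\label{volk}
Let $\gamma$ be a locally analytic isometry of $\Zp$ onto itself, and $h$ a locally analytic function whose derivative $h'$ has values in $\Zp$. Then
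$$\int h(\gamma(x))\,dx-\int h(x)\,dx$$
belongs to $\Zp$. If $h'$ is constant modulo $p$, with value $u$, this difference is congruent modulo $p$ to $u\int(\gamma(x)-x)\,dx$.
\end{lemma}

\begin{proof}
For $0\leq a<p^m$ write $\gamma(a)=s(a)+p^mc(a)$, with $0\leq s(a)<p^m$ and $c(a)\in\Zp$. As $\gamma$ is an isometry, $s$ is a permutation. By Taylor's formula, $h(\gamma(a))=h(s(a))+p^mc(a)h'(s(a))+O(p^{2m})$ uniformly in $a$. So the difference is the limit of the sums $\sum_ac(a)h'(s(a))$, which belong to $\Zp$. For the second assertion note that $\sum_ac(a)=p^{-m}\sum_a(\gamma(a)-a)$.
\end{proof}

\subsection{} Let $\mathcal A$ and $\mathcal B$ be the spaces of locally analytic functions $\varphi,\psi:V_2\setminus\{0\}\to\Qp$ such that, for $c\in\Qp^*$,
$$\varphi(cv)=\langle c\rangle^{-2}\varphi(v),\qquad \psi(cv)=\varepsilon(c)^{-2}\psi(v),$$
respectively. The group $GL_2(\Qp)$ acts on them by
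$$(g\varphi)(v)=\langle\det g\rangle\,\varphi(vg),\qquad (g\psi)(v)=\varepsilon(\det g)\,\psi(vg).$$
The norm $\|\psi\|=\sup_v|\psi(v)|$ on $\mathcal B$ is finite and invariant.

Since $c\mapsto\langle c\rangle$ is locally constant, the derivative of $\varphi\in\mathcal A$ at $v$ in the direction $v$ is zero. So there is a function $\partial\varphi$ such that, for every basis $(v,w)$ of $V_2$,
\begin{equation}\label{der}
\frac{d}{dx}\varphi(v+xw)=\det(v,w)\,\partial\varphi(v+xw).
\end{equation}
This formula shows that $\partial$ is an equivariant map $\mathcal A\to\mathcal B$. It is surjective, because locally analytic functions have local primitives. Its kernel consists of the locally constant functions in $\mathcal A$.

We call a basis $(v,w)$ of $V_2$ a {\bf chart}. Its {\bf disc} is the image in $\mathbb P^1(\Qp)$ of $v+\Zp w$. An {\bf atlas} $\mathfrak a$ is a finite set of charts whose discs form a partition of $\mathbb P^1(\Qp)$. For $\varphi\in\mathcal A$ put
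$$\ell_{\mathfrak a}(\varphi)=\sum_{(v,w)\in\mathfrak a}\int\langle\det(v,w)\rangle\,\varphi(v+xw)\,dx.$$
Then $\ell_{\mathfrak a}(g\varphi)=\ell_{\mathfrak ag}(\varphi)$ for $g\in GL_2(\Qp)$.

\begin{lemma}\label{atlas}
For two atlases $\mathfrak a$ and $\mathfrak a'$, we have $|\ell_{\mathfrak a}(\varphi)-\ell_{\mathfrak a'}(\varphi)|\leq\|\partial\varphi\|$.
\end{lemma}

\begin{proof}
By \eqref{subdiv}, $\ell_{\mathfrak a}$ does not change when a chart $(v,w)$ is replaced by the $p$ charts $(v+aw,pw)$, $0\leq a<p$. Repeating that operation, we may assume that $\mathfrak a$ and $\mathfrak a'$ have the same discs. So it is enough to compare the contributions of two charts $(v,w)$ and $(v',w')$ with the same disc.

Write $v'=dv+bw$ and $w'=cv+aw$. Then
$$v'+xw'=(cx+d)\,(v+\gamma(x)w),\qquad\gamma(x)=\frac{ax+b}{cx+d},$$
and $\gamma$ is a bijection of $\Zp$ onto itself. As $cx+d$ has no zero in $\Zp$, we have $|c|<|d|$. So $\gamma$ multiplies distances by $|ad-bc|\,|d|^{-2}$, and that number must be $1$.

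Put $h(x)=\langle\det(v,w)\rangle\,\varphi(v+xw)$. It follows that the two contributions are $\int h(x)\,dx$ and $\int h(\gamma(x))\,dx$. By \eqref{der}, $h'(x)=\varepsilon(\det(v,w))\,\partial\varphi(v+xw)$, so $|h'|\leq\|\partial\varphi\|$. Lemma \ref{volk}, applied to the multiples of $h$ with integral derivative, gives the result.
\end{proof}

\subsection{} Let $\mathcal B^0$ be the unit ball of $\mathcal B$. The quotient $\mathcal I=\mathcal B^0/p\mathcal B^0$ is the space of locally constant functions $f:V_2\setminus\{0\}\to\Fp$ with $f(cv)=\omega(c)^{-2}f(v)$. Put
$$\mathcal A^0=\{\varphi\in\mathcal A\ |\ \partial\varphi\in\mathcal B^0,\ \ell_{\mathfrak a}(\varphi)\in\Zp\},\qquad E=\mathcal A^0/p\mathcal A^0.$$
By Lemma \ref{atlas}, $\mathcal A^0$ does not depend on $\mathfrak a$, so it is stable under $GL_2(\Qp)$. By the same lemma, the restriction of $\ell_{\mathfrak a}$ to the kernel of $\partial$ does not depend on $\mathfrak a$, so it is an invariant linear form. It is clearly not $0$.

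Hence the map $(\ell_{\mathfrak a},\partial):\mathcal A^0\to\Zp\oplus\mathcal B^0$ is surjective. Its kernel is a $\Qp$-vector space, so it is contained in $p\mathcal A^0$. We obtain an equivariant exact sequence
\begin{equation}\label{E}
0\to\Fp\to E\to\mathcal I\to0,
\end{equation}
where the action on $\Fp$ is trivial.

\begin{proposition}\label{cocycle}
Let $j\geq2$, let $f\in\mathcal I^{K_j}$, and let $e\in E$ be a lift of $f$. For $g=1+p^jX\in K_j$, the element $ge-e$ of $\Fp$ is
$$\sum_{[v]\in\mathbb P^1(\mathbb Z/p^j)}f(v)\,\det(v,vX).$$
The sum is over primitive vectors $v\in\Zp^2$ representing the points of $\mathbb P^1(\mathbb Z/p^j)$.
\end{proposition}

Each term is independent of the representative $v$. The proposition shows that $K_{j+1}$ fixes $e$, so the representation $E$ is smooth.

\begin{proof}
Let $\varphi\in\mathcal A^0$ represent $e$. For each $v$ choose $w\in\Zp^2$ with $\det(v,w)=1$. The charts $(v,p^jw)$ form an atlas $\mathfrak a$, and $ge-e$ is the class modulo $p$ of $\ell_{\mathfrak a}(g\varphi)-\ell_{\mathfrak a}(\varphi)$.

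Fix one of these charts and put $h(x)=p^{-j}\varphi(v+xp^jw)$. By \eqref{der}, $h'(x)=\partial\varphi(v+xp^jw)$, which is congruent to $f(v)$ modulo $p$. Write $vX=av+bw$ and $wX=cv+dw$, so that $b=\det(v,vX)$. Then $(v+xp^jw)g$ is the product of a unit and of $v+\gamma(x)p^jw$, where
$$\gamma(x)=\frac{b+(1+p^jd)\,x}{1+p^ja+p^{2j}c\,x}.$$
The chart contributes $\int h(\gamma(x))\,dx-\int h(x)\,dx$. Now $\gamma(x)-x-b$ is a power series whose coefficients lie in $p^j\Zp$ and tend to $0$. So $\int(\gamma(x)-x)\,dx\equiv b$ modulo $p^{j-1}$. By Lemma \ref{volk} the contribution is $f(v)\,b$ modulo $p$.
\end{proof}

\section{A representation of $GL_3(\Qp)$}\label{s:GL3}

Let $G=GL_3(\Qp)$. We see $V_2$ as the span of the first two basis vectors of $V_3$, and we let $P$ be its stabilizer in $G$. Twist \eqref{E} by the character $\nu=(\omega\circ\det)^{-1}$ of $GL_2(\Qp)$, and inflate it to $P$ through $P\to GL(V_2)$. We get an exact sequence
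$$0\to\nu\to E'\to\mathcal I'\to0$$
of representations of $P$. An element $h\in P$ acts on $\mathcal I'$ by $(hf)(v)=f(vh)$.

Let $\Pi_1$ be the space of locally constant functions $f:V_3\setminus\{0\}\to\Fp$ with $f(cv)=\omega(c)^{-2}f(v)$, with the action $(gf)(v)=f(vg)$. Put $\Pi_2=\Ind_P^G\nu$. Restriction to $V_2$ is a $P$-equivariant map $\Pi_1\to\mathcal I'$. It gives a $G$-equivariant map
$$\Pi_1\to\Ind_P^G\mathcal I',\qquad f\mapsto\big(g\mapsto(gf)|_{V_2}\big).$$
We define $\pi_3$ as the fibre product of $\Pi_1$ and $\Ind_P^GE'$ over $\Ind_P^G\mathcal I'$. Since $\Ind_P^G$ is exact, we have an exact sequence
\begin{equation}\label{pi3}
0\to\Pi_2\to\pi_3\to\Pi_1\to0.
\end{equation}

The representations $\Pi_1$ and $\Pi_2$ are induced from characters of the stabilizers of a line and of a plane. So they are admissible of finite length, and the same is true of $\pi_3$. A representation of $GL_n(\Qp)$ parabolically induced from a character $\bigotimes_i(\chi_i\circ\det)$ is absolutely irreducible if $\chi_i\neq\chi_{i+1}$ for all $i$ (\cite[Theorem 1.1]{Herzig}, \cite{AHHV}). The two characters are $1$ and $\omega^{-2}$ for $\Pi_1$, and $1$ and $\omega^{-1}$ for $\Pi_2$. Hence $\pi_3$ has length $2$ when $p\geq5$.

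Put $N=p^2+p+1$. The plane $\mathbb P^2(\mathbb Z/p^j)$ has $Np^{2j-2}$ points, and as many lines.

\begin{proposition}\label{fixed}
For $j\geq2$ we have $\dim\pi_3^{K_j}=2Np^{2j-2}-r_j$, where $r_j$ is the rank of the family of linear forms on $\Pi_1^{K_j}$
\begin{equation}\label{forms}
f\mapsto\sum_{[v]\in\mathbb P^1(\mathbb Z/p^j)}f(vg)\,Q(v),
\end{equation}
for $g\in GL_3(\Zp)$ and $Q$ a quadratic form on $\Fp^2$.
\end{proposition}

\begin{proof}
The character $\omega$ is trivial on $1+p\Zp$. So by \eqref{mackey} both $\Pi_1^{K_j}$ and $\Pi_2^{K_j}$ have dimension $Np^{2j-2}$. By \eqref{pi3} it remains to find the $f\in\Pi_1^{K_j}$ which lift to $\pi_3^{K_j}$.

By \eqref{mackey} again, $f$ lifts if and only if, for every $g\in GL_3(\Zp)$, the function $(gf)|_{V_2}$ lifts to a vector of $E'$ fixed by $P\cap K_j$. That group maps onto the subgroup $K_j$ of $GL_2(\Qp)$, and $\nu$ is trivial on it. By Proposition \ref{cocycle}, the condition is the vanishing of \eqref{forms} for the forms $Q(v)=\det(v,vX)$, $X\in M_2(\Fp)$. Every quadratic form on $\Fp^2$ is of that type.
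\end{proof}

\section{Points and lines modulo $p^k$}\label{s:lines}

Let $k\geq1$ and $A=(\mathbb Z/p^k)^2$. A {\bf line} of $A$ is a set $\{(s,t)\ |\ as+bt=c\}$, where $a$ and $b$ are not both divisible by $p$. Its {\bf direction} is the point $(a:b)$ of $\mathbb P^1(\mathbb Z/p^k)$, and its {\bf class} is the image of that point in $\mathbb P^1(\Fp)$.

Let $\rho_k$ be the rank of the linear map which sends a function $A\to\Fp$ to the family of its sums over all the lines. Let $\tau_k$ be the rank of the analogous map for the lines of a single class. It does not depend on the class, since $GL_2(\mathbb Z/p^k)$ permutes the classes transitively. Put
$$e_i=\sum_{l=1}^ip^{1+\val(l)}\qquad(i\geq0),$$
and let $m$ be the least integer with $e_m\geq p^k$. As $e_i\geq pi$, we have $m\leq p^{k-1}$.

\begin{proposition}\label{rank}
We have
$$\tau_k=\sum_{i=0}^{m-1}(p^k-e_i)\qquad\text{and}\qquad(p+1)(\tau_k-pm^2)\leq\rho_k\leq(p+1)\tau_k.$$
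\end{proposition}

\begin{proof}
a) We identify a function $f$ on $A$ with the element $\sum f(s,t)\,y^sx^t$ of the group algebra $\Fp[A]=\Fp[x,y]/(x^{p^k}-1,y^{p^k}-1)$. Put
$$O=\Fp[z]/(z^{p^k}-1)=\Fp[T]/(T^{p^k}),\qquad T=z-1.$$
The sums of $f$ over the lines $as+bt=c$, as $c$ varies, are the coefficients of the image of $f$ by the ring homomorphism
$$\Fp[A]\to O,\qquad y\mapsto z^a,\quad x\mapsto z^b.$$
We call that image the value of $f$ in the direction $(a:b)$. Another choice of the pair $(a,b)$ changes it by an automorphism of $O$.

b) The directions in the class $(0:1)$ are the $(pa:1)$, for $0\leq a<p^{k-1}$. The families of values in these directions form an $O$-submodule $Y$ of $O^{p^{k-1}}$, of dimension $\tau_k$ over $\Fp$. It is generated over $O$ by the values of the polynomials
$$N_i=\prod_{l=0}^{i-1}(y-x^{pl})\qquad(i\geq0),$$
because $N_i$ is monic of degree $i$ in $y$. Put $u=z^p$. The value of $N_i$ in the direction $(pa:1)$ is
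$$\prod_{l=0}^{i-1}(u^a-u^l)=\binom ai_{\!u}\ \prod_{l=0}^{i-1}(u^i-u^l).$$
Here $\binom ai_u\in\mathbb Z[u]$ is the Gaussian binomial coefficient, equal to $0$ for $a<i$ and to $1$ for $a=i$. Since $u^l-1$ is a unit times $T^{p^{1+\val(l)}}$, the last product is a unit times $T^{e_i}$. The matrix of the $\binom ai_u$, for $0\leq a,i<p^{k-1}$, is unitriangular. Therefore
\begin{equation}\label{Y}
Y\simeq\bigoplus_{i=0}^{m-1}T^{e_i}O,
\end{equation}
which gives the formula for $\tau_k$.

c) The upper bound for $\rho_k$ is clear. By b), the value of $N_m$ is $0$ in every direction of the class $(0:1)$. In a direction $(a:b)$ of another class, $a$ is a unit. Each factor $z^a-z^{plb}$ is then a unit times $T$, so the value of $N_m$ is a unit times $T^m$. Using $GL_2(\mathbb Z/p^k)$, we get for each class an element of $\Fp[A]$ with the same two properties.

Let $C$ be the product of these elements over the $p$ classes other than $(0:1)$. Its value is $0$ outside the class $(0:1)$, and is a unit times $T^{pm}$ in each direction of that class. So the families of values, in all directions, of the multiples of $C$ form a space $CY$ supported on the class $(0:1)$. Multiplication by $C$ and by $T^{pm}$ have the same kernel in $Y$. By \eqref{Y} that kernel has dimension at most $pm^2$. Hence $\dim CY\geq\tau_k-pm^2$.

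The same holds for each of the $p+1$ classes, and the spaces obtained have disjoint supports. This gives the lower bound.
\end{proof}

\begin{lemma}\label{est}
When $k$ goes to infinity, we have $m=O(p^k/k)$ and
$$\tau_k=\frac{p^{2k}}{2(p-1)k}+O\Big(\frac{p^{2k}\log k}{k^2}\Big).$$
\end{lemma}

\begin{proof}
Counting the multiples of each power of $p$, we find for $i\geq1$
$$e_i=pi+\sum_{s\geq1}(p^{s+1}-p^s)\lfloor i/p^s\rfloor=(p-1)\,i\log_pi+O(i).$$
As $e_m-e_{m-1}\leq pm$, we have $(p-1)\,m\log_pm=p^k+O(m)$. Hence $\log_pm=k+O(\log k)$ and
$$m=\frac{p^k}{(p-1)k}\Big(1+O\Big(\frac{\log k}k\Big)\Big).$$
For $1\leq i\leq m$ we have $i\log_p(p^k/i)=i\log_p(p^k/m)+i\log_p(m/i)=O(m\log k)$. So $e_i=(p-1)ki+O(m\log k)$. Summing over $i$ gives
$$\tau_k=mp^k-\tfrac12(p-1)km^2+O(m^2\log k),$$
and the lemma follows.
\end{proof}

\begin{remark}
In particular $\rho_k\sim\frac{p+1}{2(p-1)}\,p^{2k}/k$. The characteristic functions of the lines thus span a part of the space of all functions on $A$ whose relative dimension tends to $0$, but only like $1/k$. The same rate governs the expected size of a random Kakeya set in $A$ \cite{Caruso}.
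\end{remark}

\section{Invariant vectors by congruence subgroups}\label{s:inv}

\subsection{} We now estimate the rank $r_j$ of Proposition \ref{fixed}. Put $k=j-1$ and keep the notations of \S\ref{s:lines}.

\begin{proposition}\label{rj}
For $j\geq2$ we have $N(p+1)(\tau_k-2pm^2)\leq r_j\leq N(p+1)\tau_k$.
\end{proposition}

\begin{proof}
For each point $\alpha$ of $\mathbb P^2(\Fp)$ fix a vector $v_\alpha\in\Fp^3$ representing it. Represent the points of $\mathbb P^2(\mathbb Z/p^j)$ above $\alpha$ by vectors which reduce to $v_\alpha$. This identifies $\Pi_1^{K_j}$ with $\bigoplus_\alpha U_\alpha$, where $U_\alpha$ is the space of functions on the set of points above $\alpha$.

For a line $\beta$ of $\mathbb P^2(\Fp)$, let $U'_\beta$ be the space of functions on the set of lines of $\mathbb P^2(\mathbb Z/p^j)$ above $\beta$. When $\alpha\in\beta$, define
$$S_{\alpha\beta}:U_\alpha\to U'_\beta,\qquad(S_{\alpha\beta}f)(l)=\sum_{\xi\in l,\ \xi\text{ above }\alpha}f(\xi),$$
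and let $Y_{\alpha\beta}$ be its image. The linear forms \eqref{forms} are the coordinates of the maps
\begin{equation}\label{blocks}
(f_\alpha)_\alpha\mapsto\sum_{\alpha\in\beta}Q(v_\alpha)\,S_{\alpha\beta}f_\alpha,
\end{equation}
where $\beta$ is any line and $Q$ is any quadratic form on the corresponding plane of $\Fp^3$.

After a change of basis, the points above $\alpha$ are the $(1:ps:pt)$ with $(s,t)\in A$. The lines of $\mathbb P^2(\mathbb Z/p^j)$ which meet that set cut out on it exactly the lines of $A$. Those above a given $\beta$ cut out exactly the lines of one class. Consequently:

(i) each $Y_{\alpha\beta}$ has dimension $\tau_k$;

(ii) for fixed $\alpha$, the map $U_\alpha\to\bigoplus_{\beta\ni\alpha}Y_{\alpha\beta}$ has rank $\rho_k$.

\noindent Duality exchanges the points and the lines of $\mathbb P^2(\mathbb Z/p^j)$ and transposes the incidence matrix. So (ii) also gives:

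(iii) for fixed $\beta$, the subspace $\sum_{\alpha\in\beta}Y_{\alpha\beta}$ of $U'_\beta$ has dimension $\rho_k$.

Let $\mathcal Y$ be the direct sum of the $Y_{\alpha\beta}$ over the $N(p+1)$ pairs with $\alpha\in\beta$. All the maps \eqref{blocks} factor through the map $\Phi:\bigoplus_\alpha U_\alpha\to\mathcal Y$ given by the $S_{\alpha\beta}$. With (i), this proves the upper bound.

For each $\beta$ choose an anisotropic form $Q_\beta$, so that $Q_\beta(v_\alpha)\neq0$ for all $\alpha\in\beta$. Define $\Psi:\mathcal Y\to\bigoplus_\beta U'_\beta$ by $(y_{\alpha\beta})\mapsto(\sum_{\alpha\in\beta}Q_\beta(v_\alpha)y_{\alpha\beta})_\beta$. Then $r_j$ is at least the rank of $\Psi\circ\Phi$. By (ii) and (iii), the cokernel of $\Phi$ and the kernel of $\Psi$ both have dimension $N((p+1)\tau_k-\rho_k)$. By Proposition \ref{rank} this is at most $N(p+1)pm^2$. The lower bound follows.
\end{proof}

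\subsection{} {\bf Proof of Theorem \ref{main}.} Propositions \ref{fixed} and \ref{rj} and Lemma \ref{est} give
$$\dim\pi_3^{K_j}=Np^{2j-2}\Big(2-\frac{p+1}{2(p-1)\,j}+O\Big(\frac{\log j}{j^2}\Big)\Big).$$
This is the theorem for $n=3$.

For $n>3$, let $P'$ be a standard parabolic subgroup of $G=GL_n(\Qp)$ with blocks of sizes $3$ and $n-3$. Let $\chi$ be the unramified character of $\Qp^*$ with $\chi(p)=-1$, and put
$$\pi=\Ind_{P'}^G\big(\pi_3\otimes(\chi\circ\det)\big).$$
By \eqref{pi3}, $\pi$ is an extension of two representations parabolically induced from characters. So it is admissible of finite length. When $p\geq5$, the character $\chi$ differs from $1$, $\omega^{-1}$ and $\omega^{-2}$, so both are irreducible by the criterion recalled in \S\ref{s:GL3}. By \eqref{mackey},
$$\dim\pi^{K_j}=|P'\backslash G/K_j|\,\dim\pi_3^{K_j}=|P'\backslash G/K_1|\ p^{3(n-3)(j-1)}\dim\pi_3^{K_j},$$
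which has the form \eqref{asym}. \qed

\subsection{} {\bf Proof of Corollary \ref{cor}.} Put $\delta=3n-7$ and $s_j=2a_np^{\delta j}-\dim_R\pi^{K_j}$. By \eqref{asym}, $s_j\sim\kappa\,p^{\delta j}/j$ for some $\kappa>0$.

A polynomial as in 1) would have leading term $2a_nX^\delta$. We would then have $s_j=O(p^{(\delta-1)j})$ for infinitely many $j$, which is false. Each $|P_\lambda\backslash G/K_j|$ is a monomial in $p^j$, so \eqref{germ} is excluded.

When the real number $z$ increases to $p^{-\delta}$, the sum $\sum s_jz^j$ is equivalent to $-\kappa\log(1-p^\delta z)$. A non-zero algebraic function has a Puiseux expansion at that point, so it is equivalent to a constant times a rational power of $1-p^\delta z$. Hence $\sum s_jz^j$ is transcendental. It differs from the opposite of the series in 2) by a rational function. \qed

\section{Subquotients of principal series}\label{s:St}

In this section $F$ is arbitrary and $G$ splits over a tamely ramified extension of $F$. The valuation of $F$ has value group $\mathbb Z$.

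Let $S$ be a maximal split torus whose centralizer is $Z$, and let $W$ be the Weyl group. We write $\Phi$ for the set of non-divisible roots of $S$, $\Phi^+$ for those in $B$, and $U_\alpha$ for the root group of $\alpha\in\Phi$. For $L\subset\Delta$, a coset $\mathfrak f=wW_L$ is called a {\bf facet of type $L$}. We put $P_{\mathfrak f}=wP_Lw^{-1}$ and $\Phi_{\mathfrak f}=\{\alpha\in\Phi\ |\ U_\alpha\subset P_{\mathfrak f}\}$. If $\mathfrak f\subset\mathfrak f'$ then $\Phi_{\mathfrak f}\subset\Phi_{\mathfrak f'}$.

Fix $J\subset I\subset\Delta$ and put
$$\St_J^I=\Ind_{P_J}^G1\Big/\sum_{J\subsetneq L\subset I}\Ind_{P_L}^G1.$$

\begin{proposition}\label{St}
For $K=G_{x,r}$ with $r>0$, the map $(\Ind_{P_J}^G1)^K\to(\St_J^I)^K$ is surjective, and
$$\dim_R(\St_J^I)^K=\sum_{J\subset L\subset I}(-1)^{|L\setminus J|}\,|P_L\backslash G/K|.$$
\end{proposition}

\subsection{} {\bf The Coxeter complex.} Let $\mathcal C$ be the complex whose term of degree $i$ is the $R$-vector space with basis the facets of type $L$, for $J\subset L\subset I$ and $|L\setminus J|=i$. Its differential is
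$$wW_L\mapsto\sum_{\beta\in I\setminus L}\pm\,wW_{L\cup\{\beta\}},$$
with the usual signs given by an ordering of $\Delta$. For $\Sigma\subset\Phi$, the facets $\mathfrak f$ with $\Phi_{\mathfrak f}\cap\Sigma\neq\emptyset$ span a subcomplex. We write $\mathcal C_\Sigma$ for the quotient.

\begin{lemma}\label{cox}
We have $H^i(\mathcal C_\Sigma)=0$ for $i>0$, and the map $H^0(\mathcal C)\to H^0(\mathcal C_\Sigma)$ is surjective.
\end{lemma}

\begin{proof}
If $\mathcal C_\Sigma\neq0$, some positive system of roots is disjoint from $\Sigma$, and the opposite system contains $\Sigma$. Translating by an element of $W$, we may assume $\Sigma\subset\Phi^+$.

A facet $\mathfrak f$ of type $L$ has a unique element $w$ of minimal length, characterized by $w(L)\subset\Phi^+$. Then $\Phi_{\mathfrak f}\cap\Phi^+=w(\Phi^+)\cap\Phi^+$. So whether $\Phi_{\mathfrak f}$ meets $\Sigma$ depends only on $w$.

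The differential sends $\mathfrak f$ to facets whose minimal element is $w$ or is shorter than $w$. Filter $\mathcal C$ by the length of the minimal element. The graded complex is a direct sum, over $w\in W$, of complexes with basis the $wW_L$ for $J\subset L\subset I_w$, where $I_w=\{\beta\in I\ |\ w(\beta)\in\Phi^+\}$. Such a complex is acyclic unless $I_w=J$, and in that case it is $R$ in degree $0$.

Both $\mathcal C_\Sigma$ and the kernel of $\mathcal C\to\mathcal C_\Sigma$ are filtered by complexes of that kind. So they have cohomology only in degree $0$, and the lemma follows.
\end{proof}

\subsection{} {\bf Permutation modules.} After conjugation, $x$ lies in the apartment of $S$. The groups $G_{x,r+j}$, for $j\in\mathbb N$, do not change if we decrease $r$ slightly and then move $x$ by a much smaller amount. So we may assume that $x$ is interior to an alcove. Then $\mathcal J=G_{x,0+}$ is a pro-$p$ Iwahori subgroup.

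We use the following facts of Bruhat-Tits theory, for $a,b>0$ (see \cite{KP}, in particular Chapter 13).

(a) $G_{x,a}$ is the product, with unique factorization, of its intersections with $Z$ and with the $U_\alpha$. The group $G_{x,a}\cap P_{\mathfrak f}$ is the product of the factors contained in $P_{\mathfrak f}$.

(b) $[G_{x,a},G_{x,b}]\subset G_{x,a+b}$. The group $G_{x,a}/G_{x,a+}$ is an $\Fp$-vector space, the direct sum of the images of the factors in (a).

(c) $[U_\alpha\cap G_{x,a}:U_\alpha\cap G_{x,a+1}]=q^{\dim U_\alpha}$.

(d) $G$ is the disjoint union of the double cosets $\mathcal JwP_L$, for $wW_L\in W/W_L$.

\medskip For $s\geq r$ put $\Gamma=\mathcal J/G_{x,s}$, and let $\Gamma_{\mathfrak f}$ be the image in $\Gamma$ of $\mathcal J\cap P_{\mathfrak f}$. By (d), the dual of $(\Ind_{P_L}^G1)^{G_{x,s}}$ is
$$R[G_{x,s}\backslash G/P_L]=\bigoplus_{\mathfrak f\text{ of type }L}R[\Gamma/\Gamma_{\mathfrak f}].$$
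For $J\subset L\subset I$, these spaces form a complex $\mathcal D(s)$ of $R[\Gamma]$-modules. The differential is given by the natural projections, with the same signs as in $\mathcal C$. The dual of $H^0(\mathcal D(s))$ is
$$\mathcal V(s)=(\Ind_{P_J}^G1)^{G_{x,s}}\Big/\sum_{J\subsetneq L\subset I}(\Ind_{P_L}^G1)^{G_{x,s}},$$
and $\St_J^I$ is the inductive limit of the $\mathcal V(s)$.

\subsection{} {\bf A filtration.} The {\bf level} of an element $h\neq1$ of $\Gamma$ is the largest $a$ such that $h$ comes from $G_{x,a}$. There are finitely many levels, all positive. For a real number $C>1$, put $\theta(h)=C^a$ when $h$ has level $a$, and $\theta(1)=\infty$. By (b), if $C$ is large enough, we have for $g,h\neq1$
\begin{equation}\label{theta}
\theta([g,h])>\theta(g)+\theta(h),\qquad\theta(h^p)>p\,\theta(h).
\end{equation}
We filter $R[\Gamma]$ by letting the term of index $t$ be the span of the products $(h_1-1)\cdots(h_l-1)$ with $\sum\theta(h_i)\geq t$. The filtration is finite, because the augmentation ideal is nilpotent.

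Choose $g_1,\dots,g_d\in\Gamma$ which lift bases of the spaces $G_{x,a}/G_{x,a+}$ for $0<a<s$, each $g_i$ coming from $Z$ or from a root group. Then $|\Gamma|=p^d$. Let $X_i$ be the class of $g_i-1$ in degree $\theta(g_i)$ of $\gr R[\Gamma]$. The identity $gh-1=(g-1)+(h-1)+(g-1)(h-1)$ shows that the $X_i$ generate $\gr R[\Gamma]$. By \eqref{theta} they commute and satisfy $X_i^p=0$. Comparing dimensions, we get
$$\gr R[\Gamma]=R[X_1,\dots,X_d]/(X_1^p,\dots,X_d^p).$$

Give $R[\Gamma/\Gamma_{\mathfrak f}]$ the quotient filtration. Its graded module is cyclic, and is killed by those $X_i$ for which $g_i$ comes from $Z$ or from $U_\alpha$ with $\alpha\in\Phi_{\mathfrak f}$. By (a) and a comparison of dimensions, it is the quotient of $\gr R[\Gamma]$ by these $X_i$.

Let $\mathcal M(s)$ be the set of monomials, with exponents less than $p$, in the $X_i$ attached to root groups. For $\mu\in\mathcal M(s)$, let $\Sigma(\mu)$ be the set of roots attached to the variables occurring in $\mu$. The preceding description says that
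\begin{equation}\label{grD}
\gr\mathcal D(s)=\bigoplus_{\mu\in\mathcal M(s)}\mu\,\mathcal C_{\Sigma(\mu)}.
\end{equation}
Multiplication by $\mu$ maps the summand $\mathcal C$ of the monomial $1$ onto the summand $\mu\,\mathcal C_{\Sigma(\mu)}$, by the natural projection.

\subsection{} {\bf Proof of Proposition \ref{St}.} By Lemma \ref{cox} and \eqref{grD}, the complex $\gr\mathcal D(s)$ has cohomology only in degree $0$. So the same holds for $\mathcal D(s)$, and
\begin{equation}\label{grH}
\gr H^0(\mathcal D(s))=\bigoplus_{\mu\in\mathcal M(s)}\mu\,H^0(\mathcal C_{\Sigma(\mu)}).
\end{equation}
By the surjectivity in Lemma \ref{cox}, the summand of $\mu$ is $\mu$ times the summand of $1$.

All this applies to $r$ in place of $s$, with the same $C$ and with the $g_i$ of level less than $r$. On the graded modules \eqref{grH}, the natural map $H^0(\mathcal D(s))\to H^0(\mathcal D(r))$ is the projection onto the summands with $\mu\in\mathcal M(r)$. So that map is surjective. It factors through the coinvariants $H^0(\mathcal D(s))_K$.

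A monomial outside $\mathcal M(r)$ is divisible by some $X_i$ with $g_i$ in the image of $K$. Its summand in \eqref{grH} is then contained in $X_i\gr H^0(\mathcal D(s))$, hence in the graded space of the kernel of $H^0(\mathcal D(s))\to H^0(\mathcal D(s))_K$. Therefore
$$\dim_RH^0(\mathcal D(s))_K\leq\sum_{\mu\in\mathcal M(r)}\dim_RH^0(\mathcal C_{\Sigma(\mu)})=\dim_RH^0(\mathcal D(r)).$$
So $H^0(\mathcal D(s))_K\to H^0(\mathcal D(r))$ is an isomorphism.

Dually, $\mathcal V(r)\to\mathcal V(s)^K$ is an isomorphism for every $s\geq r$. Passing to the inductive limit, we get $(\St_J^I)^K=\mathcal V(r)$. The dimension of that space is the Euler characteristic of $\mathcal D(r)$, which is the sum in the proposition. \qed

\subsection{}\label{classif} {\bf Proof of Theorem \ref{pos}.} We recall from \cite{AHHV} the description of $\pi(\sigma,J)$. The extension $e(\sigma)$ of $\sigma$ to $P_I$ is trivial on every root group contained in $P_I$. Let $\St_J$ be the quotient of $\Ind_{P_J}^{P_I}1$ by the sum of the $\Ind_{P_L}^{P_I}1$, for $J\subsetneq L\subset I$. Then
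$$\pi(\sigma,J)=\Ind_{P_I}^G(e(\sigma)\otimes\St_J),\qquad\text{while}\qquad\St_J^I=\Ind_{P_I}^G\St_J.$$

The group $Z\cap\mathcal J$ is an open normal pro-$p$ subgroup of $Z$. So it acts trivially on the irreducible representation $\sigma$, which is therefore finite dimensional. By (a), $e(\sigma)$ is trivial on $P_I\cap w\mathcal Jw^{-1}$ for all $w\in W$. By (d) and Mackey's decomposition, the restriction of $\pi(\sigma,J)$ to $\mathcal J$ is then a direct sum of $\dim_R\sigma$ copies of the restriction of $\St_J^I$. So Proposition \ref{St} gives the dimension of its fixed points under $G_{x,r+j}$.

Finally, by (a) and (d),
$$|P_L\backslash G/G_{x,r}|=\sum_{\mathfrak f\text{ of type }L}\ \prod_{\alpha\notin\Phi_{\mathfrak f}}[U_\alpha\cap\mathcal J:U_\alpha\cap G_{x,r}].$$
By (c), replacing $r$ by $r+j$ multiplies each product by $q^{j\dim G/P_L}$. \qed

\begin{remark}
Let $G=GL_n(\Qp)$ and let $R$ be an algebraic closure of $\Fp$. An irreducible admissible $R$-representation $\pi$ of $G$ has the form $\Ind_P^G(\bigotimes_i\sigma_i)$, where each $\sigma_i$ is supersingular or is a twist of a generalized Steinberg representation \cite[Theorem 1.1]{Herzig}. By \eqref{mackey},
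$$\dim_R\pi^{K_j}=|P\backslash G/K_j|\,\prod_i\dim_R\sigma_i^{K_j}.$$
So for irreducible representations and the groups $K_j$, Theorem \ref{pos} reduces Question \ref{Q} to the supersingular case. Together with \cite{Morra}, it shows that for odd $p$ every irreducible admissible non-supersingular representation of $GL_3(\Qp)$ has polynomial growth along the $K_j$. By Theorem \ref{main}, an extension of two of them need not.
\end{remark}

\end{document}
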